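# The S-inequality for ideals by sliding walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayar and Tkocz proved that, for the product measure with density proportional to $\exp(-\sum_i|x_i|^p)$, $0<p\le 1$, strips grow most slowly under dilation among all ideals of a given measure. We give a short, self-contained proof based on one-variable calculus. Any wall of a finite union of boxes can be slid until it disappears, without increasing the deficit in the inequality. When no walls remain, the set is empty or the whole space, and the deficit is zero.

## 1. Introduction

A set $K\subset\mathbb R^n$ is an *ideal* if $x\in K$ and $|y_i|\le |x_i|$ for all $i$ imply $y\in K$. Let $\nu_p^n$ be the probability measure on $\mathbb R^n$ with density
$$(c_p/2)^n\,e^{-|x_1|^p-\dots-|x_n|^p},\qquad c_p=1/\Gamma(1+1/p).$$

**Theorem** (Nayar and Tkocz [9]). *Let $0<p\le1$ and $n\ge1$. Let $K\subset\mathbb R^n$ be an ideal and let $P=\{x:|x_1|\le w\}$ be a strip with $\nu_p^n(K)=\nu_p^n(P)$. Then*
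$$\nu_p^n(tK)\ge\nu_p^n(tP)\qquad\text{for all }t\ge1 .$$

### Previous work

The original S-inequality, for the Gaussian measure and symmetric convex sets, is due to Latała and Oleszkiewicz [6]. Nayar and Tkocz [8] treated the exponential measure, $p=1$, using subadditivity of entropy. That case also follows from the work of Block and Savits [1, 2] on distributions with increasing failure rate average.

For the full range $0<p\le1$, the only proof I know of is that of [9]. It has five steps.

1. Induction on the dimension reduces the problem to $n=2$.
2. A criterion quoted from [8], going back to Kwapień and Sawa [5], reduces it to a comparison of derivatives at $t=1$.
3. Moment computations turn this comparison into a $\Phi$-entropy inequality for monotone functions.
4. A quoted theorem of Latała and Oleszkiewicz [7] shows that the $\Phi$-entropy is a convex functional, once $1/\Phi''$ is checked to be concave.
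5. Approximation and convexity reduce the inequality to indicators of half-lines, where it is computed.

One could use subadditivity of $\Phi$-entropy in place of steps 1 and 5, in the manner of [8]. That route still needs steps 2–4, including both quoted results.

### What is new

The contribution of this note is the proof. It works directly with sets, for a fixed $t$ and in a fixed dimension. It needs no reduction to the plane, no differentiation in $t$, no moments and no entropy or other functional inequality, and it quotes no result.

The key observation is that moving a single wall of a union of boxes changes the deficit by an explicit function of one variable. This function first increases and then decreases, so its minimum is at an end of the wall's range.

One calculation is shared with [9]. The function $J$ below is their $1/\Phi''$ up to a reflection, and we check its concavity in one line. Pushing one parameter at a time to an end of its range is a standard device in extremal problems. For related extremal properties of half-spaces under product measures, see Bobkov [3, 4].

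Section 2 contains the whole proof. Section 3 shows that the same calculation disproves the inequality for every $p>1$.

## 2. The proof

Let $\mu$ be the probability measure on $\mathbb R_+=[0,\infty)$ with density $f(x)=c_pe^{-x^p}$, and let $F:[0,\infty]\to[0,1]$ be its distribution function. Fix $t\ge1$ and define an increasing homeomorphism $\varphi$ of $[0,1]$ by
$$\varphi(F(x))=F(tx).$$

The strip $P$ has measure $F(w)$, and $tP$ has measure $\varphi(F(w))$. By symmetry we may replace an ideal by its intersection with $\mathbb R_+^n$. This intersection is a *down-set*: together with $x$, it contains every $y$ with $0\le y_i\le x_i$ for all $i$. So we must show that the *deficit*
$$\Delta(K)=\mu^n(tK)-\varphi\big(\mu^n(K)\big)$$
is nonnegative for every down-set $K\subset\mathbb R_+^n$.

### A one-variable lemma

**Lemma.** *Let $\alpha,\beta,\gamma\ge0$ with $\alpha+\beta\le1$. On every closed subinterval of $[0,1]$, the function*
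$$D(u)=\gamma\,\varphi(u)-\varphi(\alpha+\beta u)$$
*attains its minimum at an endpoint.*

*Proof.* If $\beta=0$, then $D$ is monotone, so assume $\beta>0$. Define $Q$ on $(0,1)$ by $Q(F(x))=x^p$. Since $\varphi'(F(x))=tf(tx)/f(x)$, we have $\varphi'=te^{-(t^p-1)Q}>0$. Hence, for $0<u<1$,
$$\frac{D'(u)}{\varphi'(u)}=\gamma-\beta\exp\Big((t^p-1)\big[Q(u)-Q(\alpha+\beta u)\big]\Big).\tag{1}$$
It suffices to show that the expression in square brackets is nondecreasing in $u$, because then $D'$ can change sign only from $+$ to $-$. In terms of $J=1/Q'>0$, we need
$$J(\alpha+\beta u)\ge\beta J(u).\tag{2}$$

The chain rule gives
$$J(F(x))=\frac1p\,x^{1-p}f(x),\qquad J'(F(x))=\frac{1-p}{p}\,x^{-p}-1.\tag{3}$$
As $p\le1$, the derivative $J'$ is nonincreasing. So $J$ is positive and concave on $(0,1)$, and it remains concave on $[0,1]$ if we put $J(0)=J(1)=0$. Write $\alpha=(1-\beta)v$ with $v\in[0,1]$. Then
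$$J(\alpha+\beta u)\ge(1-\beta)J(v)+\beta J(u)\ge\beta J(u),$$
which is (2). ∎

### Finite unions of boxes

For $a\in[0,\infty]^n$, write $[0,a)=[0,a_1)\times\dots\times[0,a_n)$. Let
$$K=[0,a^1)\cup\dots\cup[0,a^m).$$
A *wall* of this list of boxes is a pair $(i,s)$ such that $0<s<\infty$ and $s=a^j_i$ for some $j$. We prove $\Delta(K)\ge0$ by induction on the number of walls.

If there are no walls, then $K$ is $\emptyset$ or $\mathbb R_+^n$, and $\Delta(K)=0$.

Otherwise choose a wall. After permuting the coordinates, it is $(n,s)$. Call $a^j_n$ the *height* of the $j$-th box, and let $s_-<s<s_+$ be the two neighbours of $s$ in the finite set $\{0,a^1_n,\dots,a^m_n,\infty\}$. For $x\in[s_-,s_+]$, let $K_x$ be the union obtained by changing every height equal to $s$ into $x$. Then $K_s=K$, while $K_{s_-}$ and $K_{s_+}$ each have one wall fewer.

Let $B\subset\mathbb R_+^{n-1}$ be the set of points over which the tallest of the original boxes has height exactly $s$. (For $n=1$, regard $\mathbb R_+^0$ as a point of mass one.) No other height lies strictly between $s_-$ and $s_+$. So the vertical section of $K_x$ over a point of $B$ is $[0,x)$, and all other vertical sections are those of $K$. Thus we have the disjoint union
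$$K_x=C\sqcup\big(B\times[0,x)\big),\qquad\text{where } C=K\setminus(B\times\mathbb R_+).$$

Put $\alpha=\mu^n(C)$, $\beta=\mu^{n-1}(B)$ and $\gamma=\mu^{n-1}(tB)$. Since $C$ and $B\times\mathbb R_+$ are disjoint, $\alpha+\beta\le1$. Moreover,
$$\Delta(K_x)=\mu^n(tC)+\gamma F(tx)-\varphi\big(\alpha+\beta F(x)\big)=\mu^n(tC)+D(F(x)).$$
The Lemma and the induction hypothesis now give
$$\Delta(K)\ge\min\{\Delta(K_{s_-}),\,\Delta(K_{s_+})\}\ge0 .$$

### Arbitrary down-sets

Let $K$ be a down-set, and let $U\subset K$ be the union of the countably many boxes $[0,a)$ with $a\in K\cap\mathbb Q^n$.

Let $r>1$. If $x\in K$ has positive coordinates, there is a rational point $a$ with $x_i/r<a_i\le x_i$ for all $i$, so $x\in rU$. Thus $U\subset K\subset rU$, up to a subset of the coordinate hyperplanes. Since $f$ is decreasing, $\mu^n(rU)\le r^n\mu^n(U)$. Letting $r\downarrow1$ shows that $K\setminus U$ is a null set. In particular, every down-set is Lebesgue measurable.

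Choose finite unions of boxes $U_m$ increasing to $U$. By the previous step and the continuity of $\varphi$,
$$\mu^n(tK)\ge\mu^n(tU_m)\ge\varphi\big(\mu^n(U_m)\big)\longrightarrow\varphi\big(\mu^n(K)\big).$$
This proves the Theorem. ∎

## 3. The range of $p$ is exact

Nayar and Tkocz remark in [9] that their proof breaks down for $p>1$. Formulas (1) and (3), which hold for all $p>0$, show that the statement itself fails there.

**Proposition.** *Let $p>1$, $t>1$, $n\ge2$ and $0<a,b<\infty$. Then the down-set $K=\{x\in\mathbb R_+^n: x_1<a\text{ or }x_2<b\}$ has $\Delta(K)<0$.*

*Proof.* Put $\alpha=F(b)$, $\beta=1-\alpha$ and $\gamma=1-\varphi(\alpha)$. Then $\Delta(K)=\varphi(\alpha)+D(F(a))$, and the function $\varphi(\alpha)+D(u)$ vanishes at $u=0$ and at $u=1$.

By (3), $J$ is now strictly convex and $J(u)\to0$ as $u\to1$. Hence $J(\alpha+\beta u)<\beta J(u)$ for $0<u<1$, so the right side of (1) is strictly increasing in $u$. Therefore $\varphi(\alpha)+D(u)$ is a strictly convex function of the variable $\varphi(u)$. It vanishes at both endpoints, so it is negative between them. ∎

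As in [9], these results transfer to other distributions. For $k>0$, the coordinatewise map $x\mapsto\operatorname{sgn}(x)|x|^{1/k}$ preserves ideals and strips, and it turns dilation by $t$ into dilation by $t^{1/k}$. It sends $\nu_p^1$ to the law with density proportional to $|x|^{k-1}e^{-|x|^{kp}}$.

Consequently, for $k,\ell>0$ and $n\ge2$, the $n$-fold product of the law with density proportional to $|x|^{k-1}e^{-|x|^\ell}$ satisfies the S-inequality for all ideals if and only if $\ell\le k$. This includes the symmetric Weibull laws ($\ell=k$) and Gamma laws ($\ell=1\le k$) treated in [9].
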